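\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\newcommand{\rhot}{\rho^{(2)}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\fr}{fr}
\newcommand{\lsign}{\sign^{(2)}}

\begin{document}

\title[Cheeger-Gromov bounds from partial diagonals]
{Cheeger-Gromov universal bounds from bordisms of partial diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
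  Cha proved that the von Neumann $\rho$-invariants of a closed
  topological $(4k-1)$-manifold have a bound independent of the regular
  cover, and that $363090\,n$ is such a bound for a $3$-manifold
  triangulated with $n$ tetrahedra.  We give a short proof of both
  statements, with $120\,n$ in place of $363090\,n$.  The argument also
  gives an explicit linear bound in every dimension $4k-1$.  By
  inclusion-exclusion, all the $\rho$-invariants are expressed as
  $L^2$-signatures of one $4k$-manifold.  In the triangulated case this
  manifold consists of one truncated cube for each top simplex of the
  barycentric subdivision.
\end{abstract}

\maketitle

\section{Introduction and main results}

To a closed $(4k-1)$-manifold $M$ and a homomorphism
$\phi\colon\pi_1(M)\to G$, Cheeger and Gromov \cite{CG85} attached a
real number $\rhot(M,\phi)$, the $L^2$ $\rho$-invariant.  They worked
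with smooth manifolds, and proved by analysis that it is bounded
independently of $\phi$ and~$G$.  Cha found a topological proof, and
made the bound explicit in dimension three.

\begin{theorem}[{Cha \cite[Theorems 1.3 and 1.5]{Cha16}}]
  \label{thm:cha}
  Let $M$ be a closed topological $(4k-1)$-manifold.
  \begin{enumerate}
  \item There is a number $C_M$ with $|\rhot(M,\phi)|\le C_M$ for all
    groups $G$ and all $\phi\colon\pi_1(M)\to G$.
  \item If $k=1$ and $M$ has a triangulation with $n$ tetrahedra, then
    one may take $C_M=363090\cdot n$.
  \end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of
Theorem~\ref{thm:cha}.  Throughout, manifolds are compact and oriented,
groups are discrete, and a triangulation is a simplicial complex
structure unless it is called pseudo-simplicial.  Since $\rhot$ is
additive under disjoint union, we take $M$ to be connected.

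\subsection{Background and motivation}

The invariant $\rhot(M,\phi)$ is the $L^2$-signature defect of any
manifold bounded by $M$ over a group containing~$G$ \cite{CW03}.  Cha's
strategy, which we keep, is to find one $4k$-manifold that serves for
all $\phi$ and to count its cells in the middle dimension.

For part~(1) he obtains this manifold from topological bordism theory
and the acyclic groups of Baumslag, Dyer, and Heller \cite{BDH80}.
Part~(2) takes much more work.  He develops controlled chain homotopies
to find a small $4$-chain in the bar complex of an iterated mitosis of
$\pi_1(M)$.  He then converts the chain into a bordism by three rounds
of simplicial transversality and surgery.

Later proofs for arbitrary $\phi$ have the same two stages.  Lim
\cite{Lim21} improved the chain homotopy and lowered the coefficient to
$189540$, and Cha and Lim \cite{CL24} obtained linear bounds for PL
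manifolds of every dimension $4k-1$.  For \emph{injective} $\phi$ there
are geometric alternatives: the relative hyperbolization of Lim and
Weinberger \cite{LW23}, and the asphericalization of Lim \cite{Lim26}.
Both depend on proving that $\pi_1(M)$ injects into the fundamental
group of the space constructed.

\begin{question}
  Can a manifold which computes every $\rhot(M,\phi)$ be written down
  directly from a triangulation of~$M$?
\end{question}

\subsection{Main results}

We answer this affirmatively, using no enlargement of $G$ other than a
direct power~$G^m$.  The resulting estimate contains
Theorem~\ref{thm:cha}~(2).

\begin{theorem}
  \label{thm:linear}
  Let $M$ be a closed $(4k-1)$-manifold which has a triangulation with
  $n$ top simplices.  For all groups $G$ and all
  $\phi\colon\pi_1(M)\to G$,
  \[
  |\rhot(M,\phi)|\le 4^k(2k+1)^{4k}\cdot n .
  \]
  If $M$ has dimension three, then $|\rhot(M,\phi)|\le 120\cdot n$.
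\end{theorem}

We have not tried to optimize the coefficients.  For injective $\phi$ in
dimension three, a smaller one is stated in the introduction
of~\cite{LW23}.

\subsection{Applications to $3$-manifolds}

The consequences that Cha draws from his bound improve accordingly.  The
\emph{Heegaard-Lickorish complexity} of $M$ is the least length of a
word in Lickorish's Dehn twists which represents the gluing map of a
Heegaard splitting of $M$, with the empty word giving~$S^3$.  For a
framed link $L$, let $\cro(L)$ be the crossing number and $\fr(L)$ the
sum of the absolute values of the framings.

\begin{corollary}
  \label{cor:presentations}
  Let $M$ be a closed $3$-manifold and $\phi$ a homomorphism
  of~$\pi_1(M)$.
  \begin{enumerate}
  \item If $M$ has Heegaard-Lickorish complexity $\ell$, then
    $|\rhot(M,\phi)|\le 83040\cdot\ell$.
  \item If $M$ results from surgery on a framed link $L\subset S^3$,
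    then
    \[
    |\rhot(M,\phi)|\le 23040\cdot\cro(L)+11520\cdot\fr(L).
    \]
  \end{enumerate}
\end{corollary}

A \emph{pseudo-simplicial triangulation} presents $M$ as a set of
tetrahedra with their faces glued affinely in pairs.  Let $c(M)$ be the
least number of tetrahedra required.

\begin{corollary}
  \label{cor:complexity}
  For every closed $3$-manifold $M$ and every $\phi$, we have
  $c(M)\ge|\rhot(M,\phi)|/152$.
\end{corollary}

The denominator in \cite[Corollary 1.11]{Cha16} is $209139840$.

\subsection{Bordisms of partial diagonals}

There are $2^m$ \emph{partial diagonals} $G\to G^m$, namely the
homomorphisms in which each coordinate is either the identity or
trivial.  All but one are injective, and composing $\phi$ with an
injection does not change $\rhot$.  The alternating sum of the $2^m$
resulting $\rho$-invariants is therefore $-\rhot(M,\phi)$.

So we need not make $M$ itself bound.  It is enough to bound the
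alternating sum of the partial diagonals $M\to M^m$.  Given a cover of
$M$ by $m$ sets which are contractible in $M$, this can be done by
doubling $M\times[0,1]$ once for each set.  A barycentric subdivision
provides such a cover with $m=4k$, so the number of doublings does not
grow with the triangulation.  This is why the bound is linear.

The ingredients have precedents.  Comparing the diagonal of $G\times G$
with its two factors is the mechanism behind the mitoses of
\cite{BDH80}, and hence behind \cite[Section~5]{Cha16}.  There the three
embeddings have to be made conjugate, whereas here it suffices that they
are injective.  The alternating sum of partial diagonals is known in
algebraic geometry as the modified diagonal of Gross and Schoen
\cite{GS95}, and the use of contractible covers comes from
Lusternik-Schnirelmann theory.  The doubling is a form of Davis's
reflection construction \cite{Dav83}.  Cubical complexes with prescribed
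colored links appear in \cite{Gai08, KV18}.  Replacing each simplex by a
fixed block is familiar from hyperbolization \cite{DJ91}, and is used in
\cite{LW23, Lim26}; we need no asphericity or $\pi_1$-injectivity result
about the space so obtained.  What appears to be new is the use of the
alternating sum to compute $\rhot$, in Lemma~\ref{lem:key}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:existence} contains the inclusion-exclusion formula and
the proof of Theorem~\ref{thm:cha}~(1).  In Section~\ref{sec:cubes} we
build the bordism associated to a triangulation.  In
Section~\ref{sec:explicit} we count simplices to obtain
Theorem~\ref{thm:linear} and the corollaries.

\section{Inclusion-exclusion and the existence of universal bounds}
\label{sec:existence}

\subsection{The $\rho$-invariant as a signature defect}

Let $W$ be a topological $4k$-manifold over a group $\Gamma$, that is,
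with a map $W\to B\Gamma$.  Let $\N\Gamma$ be the group von Neumann
algebra.  The $L^2$-signature $\lsign_\Gamma W$ is the von Neumann
dimension of the positive part of the intersection form on
$H_{2k}(W;\N\Gamma)$ minus that of the negative part.  If $\partial W$
consists of $r>0$ copies of $(M,\phi)$, with $G\subset\Gamma$, then
\[
\rhot(M,\phi)=\tfrac1r\big(\lsign_\Gamma W-\sign W\big).
\]
This is the definition of Chang and Weinberger \cite{CW03}, which is the
one used in \cite{Cha16}.  For smooth $M$ it agrees with the analytic
definition \cite{Ram93, LS03}.  We take the invariant as given, and use
only the following standard properties.

\begin{enumerate}
\item[(P1)] If $W$ is over $\Gamma$ and $\partial W$ has components
  $M_j$, with induced homomorphisms $\phi_j\colon\pi_1(M_j)\to\Gamma$,
  then $\sum_j\rhot(M_j,\phi_j)=\lsign_\Gamma W-\sign W$.  Reversing the
  orientation changes the sign of $\rhot$.
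\item[(P2)] If $\iota\colon G\to\Gamma$ is injective, then
  $\rhot(M,\iota\circ\phi)=\rhot(M,\phi)$.  If $\phi$ is trivial, then
  $\rhot(M,\phi)=0$.
\item[(P3)] We have $|\lsign_\Gamma W|\le b$ if $W$ is homotopy
  equivalent to a finite complex with $b$ cells of dimension $2k$, or if
  $(W,\partial W)$ is a finite CW pair with $b$ cells of dimension $2k$
  outside $\partial W$.
\end{enumerate}

Property (P1) is the definition together with additivity under disjoint
union.  Property (P2) is $L^2$-induction; see
\cite[Proposition~5.13]{COT03}.  It shows in particular that conjugating
$\phi$ has no effect, so base points may be ignored.  For (P3), the
module $H_{2k}(W;\N\Gamma)\cong H^{2k}(W,\partial W;\N\Gamma)$ is in
either case a subquotient of $(\N\Gamma)^b$.  Its dimension is at most
$b$, because dimension is nonnegative and additive
\cite[Theorem~6.7]{Luc02}.

\subsection{The inclusion-exclusion formula}

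Fix a closed connected $(4k-1)$-manifold $M$ and a point $*\in M$.  For
$\e=(\e_1,\ldots,\e_m)\in\{\pm1\}^m$, put $s(\e)=\e_1\cdots\e_m$.

\begin{definition}
  A \emph{diagonal bordism} of order $m\ge1$ for $M$ is a $4k$-manifold
  $W$ with maps $F_1,\ldots,F_m\colon W\to M$ such that
  \begin{enumerate}
  \item[(D1)] $\partial W=\bigsqcup_{\e\in\{\pm1\}^m}s(\e)M_\e$, where
    each $M_\e$ is a copy of $M$ and the sign indicates its orientation;
  \item[(D2)] $F_i|_{M_\e}$ is homotopic to the identity if $\e_i=-1$,
    and is constant if $\e_i=1$.
  \end{enumerate}
\end{definition}

A homomorphism $\phi\colon\pi_1(M)\to G$ gives a map $M\to BG$.  We then
regard $W$ as a manifold over $G^m$ by composing
$(F_1,\ldots,F_m)\colon W\to M^m$ with $M^m\to(BG)^m$.

\begin{lemma}
  \label{lem:key}
  If $W$ is a diagonal bordism of order $m$ for $M$, then for every
  $\phi\colon\pi_1(M)\to G$,
  \[
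  \rhot(M,\phi)=\sign W-\lsign_{G^m}W .
  \]
\end{lemma}

\begin{proof}
  By (D2), the homomorphism induced on $M_\e$ is $\delta_\e\circ\phi$,
  where the $i$th coordinate of $\delta_\e\colon G\to G^m$ is the
  identity if $\e_i=-1$ and is trivial if $\e_i=1$.  For
  $\e=(1,\ldots,1)$ the map $\delta_\e$ is trivial, and for every other
  $\e$ it is injective.  Since $\sum_\e s(\e)=0$, (P1) and (P2) give
  \begin{align*}
    \lsign_{G^m}W-\sign W
    &=\sum_\e s(\e)\,\rhot(M,\delta_\e\circ\phi)\\
    &=\sum_{\e\ne(1,\ldots,1)}s(\e)\,\rhot(M,\phi)
    =-\rhot(M,\phi).\qedhere
  \end{align*}
\end{proof}

\subsection{A universal bound for topological manifolds}

This subsection is not needed for Theorem~\ref{thm:linear}.  We use two
foundational facts.  First, a compact topological manifold has the
homotopy type of a finite complex \cite[Essay~III, \S4]{KS77}.  Second,
let $N$ be a closed manifold of dimension other than $4$ or $5$, and let
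$C\subset O\subset N$ with $C$ closed and $O$ open.  Then there is a
compact codimension zero submanifold $A$, with bicollared boundary, such
that $C\subset\inte A$ and $A\subset O$.  Indeed, take a function
$g\colon N\to\R$ equal to $0$ near $C$ and to $1$ near
$N\smallsetminus O$.  By topological transversality
\cite[Essay~III, Theorem~1.1]{KS77}, we can make $g$ transverse to
$\frac12$ without changing it on these two closed sets.  Then put
$A=\{g\le\frac12\}$.

\begin{proof}[Proof of Theorem~\ref{thm:cha}~(1)]
  Cover $M$ by the interiors $U_1,\ldots,U_m$ of closed round balls in
  coordinate charts.  Each ball contracts to $*$ in $M$.  By homotopy
  extension, there are maps $h_i\colon M\to M$, homotopic to the
  identity, with $h_i(U_i)=\{*\}$.

  For $j=0,\ldots,m$ we construct a $4k$-manifold $W_j$ with
  \[
  \partial W_j=N_j\sqcup\bigsqcup_{\e\in\{\pm1\}^j}s(\e)M_\e ,
  \]
  and maps $p,F_1,\ldots,F_j\colon W_j\to M$, such that
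  \begin{enumerate}
  \item[(a)] on $M_\e$, the map $p$ is the identity, $F_i=h_i$ if
    $\e_i=-1$, and $F_i=*$ if $\e_i=1$;
  \item[(b)] $p(N_j)\subset\bigcup_{i>j}U_i$.
  \end{enumerate}
  Start with $W_0=M\times[0,1]$, where $p$ is the projection and $N_0$
  is the negatively oriented end.

  Suppose $W_{j-1}$ has been constructed.  By (b), the closed set
  $C=N_{j-1}\smallsetminus p^{-1}(\bigcup_{i>j}U_i)$ lies in the open
  set $O=N_{j-1}\cap p^{-1}(U_j)$.  Choose $A\subset N_{j-1}$ between
  them as above, and form the double
  \[
  W_j=W_{j-1}\cup_A(-W_{j-1}).
  \]
  Label the copies of $M$ in the first half by $\e_j=1$, and those in
  the second half by $\e_j=-1$.  Define $p,F_1,\ldots,F_{j-1}$ as before
  on each half.  Set $F_j=*$ on the first half and $F_j=h_j\circ p$ on
  the second.  These agree on $A$ because $p(A)\subset U_j$, and (a)
  holds.  The remaining boundary $N_j$ is the double of
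  $N_{j-1}\smallsetminus\inte A$.  It satisfies (b) because
  $C\subset\inte A$.

  For $j=m$, condition (b) says that $N_m$ is empty.  So $W_m$ is a
  diagonal bordism.  Exchanging its two halves reverses the orientation,
  whence $\sign W_m=0$.  Let $C_M$ be the number of $2k$-cells in a
  finite complex homotopy equivalent to $W_m$.  Lemma~\ref{lem:key} and
  (P3) give $|\rhot(M,\phi)|\le C_M$ for every~$\phi$.
\end{proof}

\section{Construction of a bordism from a triangulation}
\label{sec:cubes}

For a triangulated manifold, all the doublings can be made at once by a
formula.  In this section the triangulation is allowed to be
pseudo-simplicial when $k=1$.

\begin{theorem}
  \label{thm:bordism}
  Let $K$ be the barycentric subdivision of a triangulation of a closed
  connected $(4k-1)$-manifold $M$, and let $\nu$ be the number of
  $(2k-1)$-simplices of~$K$.  Then $M$ has a diagonal bordism $W$ of
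  order $4k$ such that $\sign W=0$ and $(W,\partial W)$ is a finite CW
  pair with $4^k\nu$ cells of dimension $2k$ outside~$\partial W$.
\end{theorem}

We first fix coordinates.  Put $m=4k$, and give the barycenter of each
$(i-1)$-simplex the \emph{color} $i\in\{1,\ldots,m\}$.  A top simplex
$\sigma$ of $K$ has one vertex of each color.  For a set $T$ of colors,
let $\sigma_T$ be the face of $\sigma$ spanned by the vertices with
colors in $T$, with $\sigma_\emptyset=\emptyset$.  Write $\sigma(u)$ for
the point of $\sigma$ whose barycentric coordinate at the vertex of
color $i$ is~$u_i$.

The formula $\sigma(ru)=(\sigma(u),r)$ extends $\sigma$ to a map from
the orthant $[0,\infty)^m$ to the open cone
$(M\times[0,\infty))/(M\times0)$.  Simplices of $K$ are glued by
color-preserving affine maps.  So the cone is the union of these
orthants, glued by the rule
\begin{equation}
  \label{eq:cone}
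  \sigma(u)=\tau(u')\iff u=u'\text{ and }\sigma_T=\tau_T
  \text{ for }T=\{i\mid u_i>0\}.
\end{equation}
In particular each $u_i$ is a continuous function on the cone, and
$M=M\times1$ is the subset where $\sum u_i=1$.

\begin{proof}[Proof of Theorem~\ref{thm:bordism}]
  \textbf{Step 1: The space and its cells.}  Let
  \[
  Q=\Big\{t\in[-2,2]^m \Bigm| \sum_i(2-|t_i|)\ge1\Big\}.
  \]
  This convex polytope is a cube whose $2^m$ corners have been cut off
  along disjoint simplices, which we call the \emph{corner facets}.
  Take a copy $\{\sigma\}\times Q$ for each top simplex $\sigma$ of $K$,
  and let $W$ be the quotient of their disjoint union by the relation
  \begin{equation}
    \label{eq:glue}
    (\sigma,t)\sim(\tau,t')\iff t=t'\text{ and }\sigma_T=\tau_T
    \text{ for }T=\{i\mid |t_i|<2\}.
  \end{equation}
  The set $T$ is constant on each open face of $Q$, and can only shrink
  on its closure.  Thus \eqref{eq:glue} identifies closed faces by the
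  identity, and $W$ is a finite CW complex.

  A $2k$-cell of $W$ outside the corner facets comes from a
  $2k$-dimensional face of a cube.  It is specified by a simplex
  $\sigma_T$ of $K$ with $|T|=2k$, together with the values $t_i=\pm2$
  of the $2k$ coordinates with $i\notin T$.  So there are $4^k\nu$ such
  cells.

  \smallskip
  \textbf{Step 2: Charts and orientation.}  For $\e\in\{\pm1\}^m$, let
  $O_\e\subset W$ be the open set on which $\e_it_i>-1$ for all~$i$.
  These sets cover~$W$.  The substitution $u_i=2-\e_it_i$ takes the
  corresponding part of the cube $[-2,2]^m$ onto $[0,3)^m$, and there
  \[
  |t_i|<2\iff u_i>0,\qquad\qquad t\in Q\iff\sum u_i\ge1 .
  \]
  To check the second equivalence, note that if all $u_i\le1$, then
  $u_i=2-|t_i|$ for all $i$.  If some $u_i>1$, then $|t_i|<1$, and both
  $\sum u_j$ and $\sum(2-|t_j|)$ exceed~$1$.

  The substitution therefore turns \eqref{eq:glue} into \eqref{eq:cone}.
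  It induces a homeomorphism
  \[
  \psi_\e[\sigma,t]=\sigma(2-\e_1t_1,\ldots,2-\e_mt_m)
  \]
  from $O_\e$ onto the subset of $M\times[1,\infty)$ where all $u_i<3$.
  This subset is an open neighborhood of $M\times1$.  Hence $W$ is a
  manifold.  Its boundary is the union of the corner facets, and
  consists of the copies $M_\e=\psi_\e^{-1}(M\times1)$ of~$M$.  On
  $M_\e$ we have $\e_it_i\ge1$ for all $i$, so these copies are
  disjoint.

  Orient $M\times[1,\infty)$ so that its boundary is $M$, and orient
  $O_\e$ so that $\psi_\e$ has degree $s(\e)$.  On the interior of
  $\{\sigma\}\times Q$, the chart $\psi_\e$ is an affine map of
  determinant $s(\e)$ followed by the embedding $\sigma$ of the orthant.
  The orientation obtained there is thus independent of~$\e$.  As these
  interiors are dense, the orientations agree on all overlaps.  This
  proves~(D1).

  The involution $t_1\mapsto-t_1$ respects \eqref{eq:glue} and reverses
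  the orientation of each copy of $Q$.  Therefore $\sign W=0$.

  \smallskip
  \textbf{Step 3: The maps to $M$.}  Let $D_i\subset M$ be the
  subpolyhedron where $u_i\ge1/m$.  Move each point $\sigma(u)$ of $D_i$
  along a straight line to the vertex of $\sigma$ of color~$i$.  This is
  well defined by \eqref{eq:cone}, since $u_i>0$, and it deforms $D_i$
  to a finite set.  As $M$ is connected, $D_i$ contracts to $*$ in~$M$.
  By homotopy extension, there is a map $h_i\colon M\to M$, homotopic to
  the identity, with $h_i(D_i)=\{*\}$.

  Define $p\colon W\to M$ by
  \[
  p[\sigma,t]=\sigma\bigg(\frac{(2-|t_1|,\ldots,2-|t_m|)}
  {\sum_j(2-|t_j|)}\bigg).
  \]
  It is well defined by \eqref{eq:cone} and \eqref{eq:glue}, and it is
  the identity on each~$M_\e$.  If $t_i=0$, then the $i$th of the $m$
  coordinates is a largest one, so $p[\sigma,t]\in D_i$.  Consequently
  \[
  F_i[\sigma,t]=
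  \begin{cases}
    h_i(p[\sigma,t]) & \text{if }t_i\le0,\\
    * & \text{if }t_i\ge0
  \end{cases}
  \]
  defines a continuous map $W\to M$.  On $M_\e$ the coordinate $t_i$ has
  sign $\e_i$.  So $F_i$ restricts to $h_i$ if $\e_i=-1$, and to $*$ if
  $\e_i=1$.  This proves~(D2).
\end{proof}

\section{Explicit bounds and the complexity of $3$-manifolds}
\label{sec:explicit}

\subsection{Triangulations}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  Theorem~\ref{thm:bordism}, Lemma~\ref{lem:key}, and (P3) give
  \[
  |\rhot(M,\phi)|=|\lsign_{G^{4k}}W|\le4^k\nu .
  \]
  Within one of the $n$ top simplices of $M$, a $(2k-1)$-simplex of $K$
  is a chain $S_1\subsetneq\cdots\subsetneq S_{2k}$ of nonempty sets of
  vertices.  The chain is determined by recording, for each of the $4k$
  vertices, how many of the $S_j$ contain it.  Hence
  $\nu\le(2k+1)^{4k}n$, which is the first assertion.

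  For $k=1$, $\nu$ is the number of edges of~$K$.  The given
  triangulation has $n$ tetrahedra, $2n$ triangles, and some number $e$
  of edges.  The interiors of a tetrahedron, a triangle, and an edge
  contain $14$, $6$, and $2$ open edges of $K$ respectively.  Thus
  \begin{equation}
    \label{eq:dim3}
    |\rhot(M,\phi)|\le4(14n+12n+2e)=104n+8e .
  \end{equation}
  In a simplicial triangulation every edge lies in at least three
  tetrahedra, so $3e\le6n$.  It follows that $|\rhot(M,\phi)|\le120n$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:cha}.

\subsection{Heegaard splittings and surgery}

As in \cite{Cha16}, we pass to other presentations by means of two
triangulation results from \cite[Theorems A and B]{Cha18}, which do not
involve $\rho$-invariants.  Let $M\ne S^3$.  If $M$ has
Heegaard-Lickorish complexity $\ell$, then it has a triangulation with
at most $692\ell$ tetrahedra.  If $M$ is surgery on a framed link $L$
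with no split zero-framed unknotted component, then it has one with at
most $192\cro(L)+96\fr(L)$ tetrahedra.

\begin{proof}[Proof of Corollary~\ref{cor:presentations}]
  For $S^3$ all the invariants vanish by (P2).  In the cases just
  described, multiply the number of tetrahedra by $120$.

  It remains to allow split zero-framed unknotted components in~$L$.
  Deleting them changes neither $\cro(L)$ nor $\fr(L)$.  Let $M'$ be the
  result of surgery on the remaining link.  Attaching $1$-handles to
  $M'\times[0,1]$ gives a bordism $V$ from $M'$ to $M$ such that
  $\pi_1(M)\to\pi_1(V)$ is an isomorphism.  So $\phi$ extends over $V$,
  and restricts to a homomorphism $\phi'$ of $\pi_1(M')$.  Since
  $H_2(V,M')=0$ with any coefficients, the intersection forms of $V$
  vanish.  By (P1), $\rhot(M,\phi)=\rhot(M',\phi')$, and the bound for
  $M'$ applies.
\end{proof}

\subsection{Lower bounds for the complexity}

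\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
  The derivation of \eqref{eq:dim3} is valid for a pseudo-simplicial
  triangulation with $n=c(M)$ tetrahedra.  Since $e\le6n$, it gives
  $|\rhot(M,\phi)|\le152\,c(M)$.
\end{proof}

\begin{remark}
  Cha's lens space examples show that linear growth cannot be improved.
  By \cite[Proposition~2.12]{APS75},
  \[
  |\rhot(L(q,1),\mathrm{id})|
  =\frac1q\sum_{j=1}^{q-1}\cot^2\frac{\pi j}{q}
  =\frac{(q-1)(q-2)}{3q}\ge\frac{q-3}{3}.
  \]
  On the other hand, the usual bipyramid model of $L(q,1)$ has $q$
  tetrahedra, and its second barycentric subdivision is a simplicial
  complex with $576q$ tetrahedra.  For these examples
  Corollary~\ref{cor:complexity} gives $c(L(q,1))\ge(q-3)/456$.
\end{remark}

\end{document}
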